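\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\begin{document}

\title{The Feedback Capacity Region of a Quantum Channel With Noncausal and Strictly Causal States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quantum channel that applies an isometry selected by a random classical state. The encoder knows one component of the state noncausally and learns the other strictly causally. The decoder is told neither, but may send classical messages back. The model covers all random-unitary channels and quantum memories with stuck cells. We determine the region of simultaneously achievable classical and quantum rates for every rate of prior entanglement, including zero. The region is single-letter, with one auxiliary quantum system. The optimal scheme never describes the state to the decoder. Instead, the encoder uses the outdated state to recycle the entanglement left in the decoder's workspace. We evaluate the region in closed form for phase flips, where the quantum capacity exceeds the two-way assisted capacity without state information. For flagged Pauli noise the capacity equals the upper bound that Leung, Lim and Shor proved for the erasure channel. Finally, the Kuznetsov--Tsybakov theorem has no quantum analogue: when a fraction $p$ of the cells are stuck and the writer knows which, the quantum capacity is $1-(\frac12+o(1))p\log\frac1p$ as $p\to0$ and $(\frac12+o(1))(1-p)$ as $p\to1$.
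\end{abstract}

\section{Introduction}

For a classical memoryless channel, the value of state information at the encoder is well understood. Gel'fand and Pinsker \cite{GP80} give the capacity when the state is known noncausally. Their formula contains the theorem of Kuznetsov and Tsybakov \cite{KT74} that a memory with a fraction $p$ of stuck cells stores $1-p$ bits per cell, even if only the writer knows the defects. Feedback does not change this capacity \cite{MW06}, and a state that is learned strictly causally does not increase the capacity of a single-user channel.

For quantum channels the picture is comparably complete only when entanglement is free. In \cite{D09}, Dupuis extends the Gel'fand--Pinsker formula to that case. With limited or no entanglement, achievable rates and multi-letter expressions are known \cite{D10,PDB21}, as they are for channels without states \cite{S04,HW10}. Strictly causal states are studied in \cite{P22} for classical messages and parameter estimation. Classical feedback raises a second difficulty. The quantum capacity with backward communication goes back to \cite{BDS97}, and it is unknown even for the erasure channel, for which Leung, Lim and Shor \cite{LLS09} prove the upper bound $(1-p)/(1+p)$. In \cite{BDSS06}, Bennett, Devetak, Shor and Smolin construct channels in which communication lets the sender learn the noise afterwards and repair shared entanglement. Converse bounds that track the entanglement of a feedback protocol appear in \cite{DQSW19} and, recently, in \cite{W26}.

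In this paper we determine the capacity region with state information, classical feedback and limited entanglement, for every finite-dimensional memoryless channel whose noise consists of the state alone. As in the classical model of \cite{YJ26}, the state has a noncausal and a strictly causal component. To our knowledge, no single-letter characterization was available for this class without unlimited entanglement. The code of \cite{D09,D10} leaves the decoder with a residual system, which is normally discarded. We show that recycling this system gives exactly the rates allowed by an entanglement balance that every code must obey.

The result has three limits. As in \cite{D09}, we have no bound on the dimension of the auxiliary system, so the examples need separate optimization arguments. The general coding scheme uses the feedback link, although two of our evaluations hold without it. And for an encoder that never learns the state, our region is only an outer bound; the erasure problem of \cite{LLS09} is not settled here.

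\section{System Model and Definitions}

All alphabets are finite, all Hilbert spaces have finite dimension, and logarithms are to base two. We write $H$, $I$ and $D$ for von Neumann entropy, mutual information and relative entropy, $h$ for the binary entropy, and $a*b=a(1-b)+b(1-a)$. The maximally entangled state of rank $K$ is $\Phi_K$, an ebit is $\Phi=\Phi_2$, and $\pi$ is a maximally mixed state.

The state pairs $(T_i,S_i)$ are independent, with common law $P$ on $\mc T\times\mc S$. For each $t$ there is a nonzero input space $X_t$, and for each $(t,s)$ an isometry
\begin{equation}
V_{t,s}:X_t\longrightarrow B .
\end{equation}
The $i$th channel use applies $V_{T_i,S_i}$. The encoder knows $T^n$ from the start and learns $S_i$ after the $i$th use. The decoder receives only the outputs $B_i$.

The encoder has a message $W$, uniform on $\{1,\dots,M\}$, and one half of $\Phi_K$, whose other half $F$ is an inaccessible reference. The two terminals also share $\Phi_L$. These are independent of one another and of the states.

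\begin{definition}
An $(M,K,L,n,\epsilon)$ code consists of the following maps.
\begin{itemize}
\item[1)] For each $i$, a quantum channel, selected by $(W,T^n,S^{i-1},Z^{i-1})$, that maps the encoder's memory to a new memory and the input $X_{T_i}$.
\item[2)] For each $i$, an instrument that the decoder applies to its memory and $B_i$. Its classical outcome $Z_i$ is sent to the encoder.
\item[3)] A final quantum channel from the decoder's memory to a classical estimate $\hat W$ and a $K$-dimensional system $\hat F$.
\end{itemize}
The state of $W\hat WF\hat F$, averaged over the channel states and the feedback, must be within trace distance $\epsilon$ of
\begin{equation}
\frac1M\sum_w\proj{w}\otimes\proj{w}\otimes\Phi_K .
\end{equation}
\end{definition}

Fix an entanglement rate $E\ge0$. A pair $(R,Q)$ of nonnegative numbers is achievable if, for every $\epsilon>0$ and all large $n$, there is such a code with $\log M\ge n(R-\epsilon)$, $\log K\ge n(Q-\epsilon)$ and $\log L\le nE$. The capacity region is the set of achievable pairs, which is closed. The quantum capacity is the largest $Q$ such that $(0,Q)$ is achievable with $E=0$. There is no free forward communication.

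\section{Finite-Dimensional Memoryless Case}

\subsection{Capacity Region}

Let $\mc P$ be the set of all states
\begin{equation}
\omega_{TSUB}=\sum_{t,s}P(t,s)\,\proj{t,s}\otimes V_{t,s}\,\rho^t\,V_{t,s}^\dagger ,
\label{eq:omega}
\end{equation}
where $U$ is a quantum system of any finite dimension and each $\rho^t$ is a state, possibly mixed, on $U\otimes X_t$. Let $\mc C(E)$ be the closure of the set of pairs $R,Q\ge0$ such that
\begin{subequations}\label{eq:region}
\begin{align}
R+2Q&\le I(U;B)-I(U;T),\\
R+Q&\le H(B)-I(TS;UB)+E
\end{align}
\end{subequations}
for some $\omega\in\mc P$. We abbreviate
\begin{equation}
I_\omega=I(U;B)-I(U;T),\quad \Delta_\omega=H(B)-I(TS;UB).
\end{equation}

\begin{proposition}\label{prop:basic}
The following hold.
\begin{itemize}
\item[1.] $\Delta_\omega=I_\omega+H(B|UTS)=H(UB|TS)-H(U|B)$.
\item[2.] Given finitely many $\omega_j\in\mc P$ and probabilities $\lambda_j$, there is an $\omega\in\mc P$ with $I_\omega\ge\sum_j\lambda_jI_{\omega_j}$ and $H(B|UTS)_\omega=\sum_j\lambda_jH(B|UTS)_{\omega_j}$.
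\item[3.] The set $\mc C(E)$ is convex and contains $(0,0)$.
\end{itemize}
\end{proposition}

\textbf{Proof:} Given $T$, the system $U$ is independent of $S$. Hence
\[
I(TS;UB)=I(T;U)+H(B|U)-H(B|UTS),
\]
which gives the first identity. The second follows from $I(TS;UB)=H(UB)-H(UB|TS)$. For part 2, choose $j$ at random, independently of $(T,S)$, and include it in $U$. Then $I(U;T)$ and $H(B|UTS)$ equal their averages, and $I(U;B)$ is at least its average. Convexity follows from parts 1 and 2. A trivial $U$ gives $I_\omega=0$ and $\Delta_\omega=H(B|TS)\ge0$. \qed

\begin{theorem}\label{thm:main}
For every $E\ge0$, the capacity region of the channel with classical feedback, noncausal state $T$ and strictly causal state $S$ is $\mc C(E)$.
\end{theorem}

\begin{remark}
The scheme is block-Markov. Within a block it uses the decoupling code of Dupuis \cite{D09,D10}, which depends on $T^n$ and ignores $S^n$. After decoding, the two workspaces are in a pure state determined by $(T^n,S^n)$. The encoder now knows this state, while the decoder need not. Describing it would take up forward rate. A message in the backward direction, however, is enough to extract all of its entanglement, which then assists the next block. We reproduce the analysis of the block code because we need its residual state.
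\end{remark}

We use the following known results.

\emph{Decoupling} \cite{DBWR14}. Let $\sigma_{CN}$ be a state. Let $\mc D$ be a completely positive map from $C$ to $C'$ whose Choi operator $\tau_{CC'}=(\mathrm{id}\otimes\mc D)(\Phi_{|C|})$ has trace one. For a Haar-random unitary $O$ on $C$ and every $\xi>0$,
\begin{multline}
\mathbb E\,\big\|\mc D(O\sigma O^\dagger)-\tau_{C'}\otimes\sigma_N\big\|_1\\
\le2^{-\frac12H^\xi_{\min}(C|N)_\sigma-\frac12H_{\min}(C|C')_\tau}+12\xi .
\label{eq:dec}
\end{multline}
For fixed $\xi\in(0,1)$, the smooth min-entropy of $\sigma^{\otimes n}$ is at least $nH(C|N)_\sigma-O(\sqrt n)$ \cite{TCR09}.

\emph{Hashing} \cite{DW05}. From $n$ copies of $\sigma_{CN}$ one can distill $n(H(N)-H(CN))-o(n)$ ebits with vanishing error, using one classical message from the holder of $C$ to the holder of $N$.

\emph{Uhlmann's theorem.} Let $x\in C\otimes N_1$ and $y\in C\otimes N_2$ be vectors, not necessarily normalized, with marginals $\alpha,\beta$ on $C$, and let $|N_1|\le|N_2|$. There is an isometry $J:N_1\to N_2$ with
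\begin{equation}
\|Jx-y\|^2\le\|\sqrt\alpha-\sqrt\beta\|_2^2\le\|\alpha-\beta\|_1 .
\label{eq:uhl}
\end{equation}
The last step is the Powers--St{\o}rmer inequality.

\vspace{0.2cm}
\textbf{Proof of Achievability:}

Fix $\omega\in\mc P$. Let $\ket{\varphi^t}$ purify $\rho^t$ by a system $A$ of dimension $|U|\max_t|X_t|$, and put $\ket{\psi^{t,s}}=V_{t,s}\ket{\varphi^t}$. Extend $\omega$ to
\[
\omega_{TSAUB}=\sum_{t,s}P(t,s)\proj{t,s}\otimes\proj{\psi^{t,s}} .
\]
We omit integer roundings, which are absorbed by the strict inequalities below.

\begin{lemma}\label{lem:block}
Let $k,\ell\ge0$ satisfy
\begin{equation}
k+\ell<H(U|T),\qquad \ell-k>H(U|B).
\label{eq:kl}
\end{equation}
With $n$ channel uses, $n\ell$ ebits and no feedback, the encoder can transmit one half of $\Phi^{\otimes nk}$ so that the final state is within trace distance $o(1)$ of $\Phi^{\otimes nk}\otimes\omega_{TSAUB}^{\otimes n}$. In the second factor the encoder holds $T^nS^nA^n$ and the decoder holds $U^nB^n$.
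\end{lemma}

\textbf{Proof:} Let $F'$ be the $nk$-qubit reference and $\tilde B$ the decoder's half of the $n\ell$ ebits. For the analysis, keep the channel states in a coherent register $G$:
\[
\ket\psi_{GAUB}=\sum_{t,s}\sqrt{P(t,s)}\,\ket{t,s}_G\ket{\psi^{t,s}} .
\]
This vector has marginal $\omega_{UB}$, so $H(U|GA)_\psi=-H(U|B)_\omega$.

\noindent\textbf{Code Generation:} By \eqref{eq:kl} we have $2^{n(k+\ell)}\le|U|^n$. Fix $\Pi:U^n\to F'\tilde B$ with $\Pi\Pi^\dagger=\mathbf 1$, and set
\[
\Gamma=\big(|U|^n2^{-n(k+\ell)}\big)^{1/2}\,\Pi O
\]
with $O$ Haar-random. We apply \eqref{eq:dec} twice.
\begin{itemize}
\item[1)] Take $\sigma=\omega_{UT}^{\otimes n}$, and let $\mc D$ be conjugation by the rescaled $\Pi$. Its Choi operator is maximally entangled of rank $2^{n(k+\ell)}$, with conditional min-entropy $-n(k+\ell)$.
\item[2)] Take $\sigma=\psi_{UGA}^{\otimes n}$, and follow the same map by the trace over $\tilde B$. The conditional min-entropy of the Choi operator is now $n(\ell-k)$.
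\end{itemize}
By \eqref{eq:kl}, both expectations tend to zero. So there are a choice of $O$ and a number $\eta=o(1)$ such that $\ket\theta=\Gamma\ket\psi^{\otimes n}$ satisfies
\begin{align}
\sum_{t^n}P(t^n)\big\|\Gamma\rho_U^{t^n}\Gamma^\dagger-\pi_{F'\tilde B}\big\|_1&\le\eta,\label{eq:d1}\\
\big\|\theta_{F'G^nA^n}-\pi_{F'}\otimes\psi_{GA}^{\otimes n}\big\|_1&\le\eta .\label{eq:d2}
\end{align}

\noindent\textbf{Encoding:} The encoder's $n(k+\ell)$ qubits purify $\pi_{F'\tilde B}$. By \eqref{eq:uhl}, an isometry $J_{t^n}$ from these qubits to $X_{t_1}\cdots X_{t_n}A^n$ produces a vector whose squared distance from $\Gamma\ket{\varphi^{t^n}}$ is at most the trace norm in \eqref{eq:d1}. The encoder applies $J_{T^n}$, sends the channel inputs and keeps $A^n$. Let $\ket{\theta'}$ be the resulting vector after the channel, with the states recorded in $G^n$. Since the channel acts isometrically for each value of $G^n$, we have $\|\theta'-\theta\|^2\le\eta$.

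\noindent\textbf{Decoding:} By \eqref{eq:d2} and \eqref{eq:uhl}, an isometry $J'$ on $\tilde BB^n$ maps $\ket\theta$ to within distance $\sqrt\eta$ of $\ket\Phi^{\otimes nk}\otimes\ket\psi^{\otimes n}$. Its outputs are the partner of $F'$ and the systems $U^nB^n$. The decoder applies $J'$, and $J'\ket{\theta'}$ is within $2\sqrt\eta$ of that vector. The actual state is obtained by dephasing $G^n$. This cannot increase the trace distance, and it turns $\psi$ into $\omega$. \qed

\vspace{0.1cm}
The lemma applies equally to any maximally mixed input that is independent of the $n\ell$ ebits and of the states of the block. Indeed, every extension of such an input arises from $\Phi^{\otimes nk}$ by a channel on $F'$.

We now chain the blocks. The pair $(0,0)$ is achievable, and any other pair satisfying \eqref{eq:region} satisfies it strictly after a small rescaling. So assume that $R+2Q<I_\omega$ and $R+Q<\Delta_\omega+E$. Put
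\[
\ell=\tfrac12\big(H(U|T)+H(U|B)\big).
\]
This is nonnegative, since $H(U|B)\ge H(U|BTS)\ge-H(U|T)$. Because $I_\omega=H(U|T)-H(U|B)$, every $k\in[0,I_\omega/2)$ satisfies \eqref{eq:kl}. By Proposition~\ref{prop:basic},
\[
H(UB|TS)+\tfrac12I_\omega-\ell=\Delta_\omega .
\]
We may therefore choose $k$ with $Q+R/2<k<I_\omega/2$ and
\begin{equation}
H(UB|TS)+\big(k-Q-\tfrac R2\big)+E>\ell+\tfrac R2 .
\label{eq:balance}
\end{equation}

There are $b$ blocks of length $n$. Each starts with a stock of $n(\ell+R/2)$ ebits and proceeds as follows.

\noindent\underline{\textit{Step (a):}} The encoder assembles $nk$ qubits. Of these, $nQ$ belong to the quantum message. Another $nR/2$ are halves of stock ebits on which $nR$ message bits have been superdense coded. The rest are halves of locally prepared ebits. This input is maximally mixed.

\noindent\underline{\textit{Step (b):}} The input is sent by Lemma~\ref{lem:block}, using the other $n\ell$ stock ebits. The decoder obtains both submessages, and the terminals gain $n(k-Q-R/2)$ ebits.

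\noindent\underline{\textit{Step (c):}} The encoder has now learned $S^n$. The terminals apply hashing to the residual state, with the classical message going from the decoder to the encoder. The yield per channel use is
\[
H(TSA)-H(TSAUB)=H(A|TS)=H(UB|TS),
\]
because the state of $AUB$ is pure given $(T,S)$.

\noindent\underline{\textit{Step (d):}} The terminals add $nE$ of their prior ebits. By \eqref{eq:balance}, the stock is restored.

It remains to create the first stock. If every $X_t$ with $P(t)>0$ were one-dimensional, then $U$ and $B$ would be independent given $T$, and $I_\omega\le0$. As $I_\omega>0$, we have $\mathbb E\log|X_T|>0$. The encoder sends halves of maximally entangled states on $X_{T_i}$, and hashing as in Step (c) gives ebits at rate $\mathbb E\log|X_T|$. The first stock thus takes $cn$ channel uses, where $c$ does not depend on $n$ or $b$.

For fixed $b$, the triangle inequality bounds the total error by a sum of $2b+1$ terms that vanish as $n\to\infty$. The rates are $\frac b{b+c}(R,Q)$, and at most $nbE$ prior ebits are used. Letting $b\to\infty$ finishes the proof. \qed

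\vspace{0.2cm}
\textbf{Proof of the Converse:}

Consider an $(M,K,L,n,\epsilon)$ code with $\log M=nR_n$, $\log K=nQ_n$ and $\log L\le nE$. We dilate all local operations and let each terminal keep the dilating systems. Then the encoder applies isometries, and each outcome of the decoder has a single Kraus operator. The performance is unchanged. Let $D_i$ be the decoder's memory just before the $i$th use, including the record $Z^{i-1}$, and let $D_{n+1}$ be its memory at the end. Define
\begin{equation}
U_i=(W,F,D_i,T_{i+1}^n).
\end{equation}
Given $T_i$, the state $S_i$ is independent of $U_i$ and the $i$th input taken together. So the state of $T_iS_iU_iB_i$ belongs to $\mc P$.

\noindent\underline{\textit{Step (a): Information.}} Put $f_i=I(WFT_i^n;D_i)$, so that $f_1=0$. The memory $D_{i+1}$ is obtained from $D_iB_i$ by a quantum channel. Hence
\begin{align*}
f_{i+1}&\le I(WFT_{i+1}^n;D_i)+I(WFT_{i+1}^n;B_i|D_i)\\
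&\le f_i-I(T_i;D_i|WFT_{i+1}^n)+I(U_i;B_i)\\
&=f_i-I(U_i;T_i)+I(U_i;B_i).
\end{align*}
The last line holds because $T_i$ is independent of $WFT_{i+1}^n$. On the other hand, data processing and the continuity of conditional entropy \cite{W16} give
\[
f_{n+1}\ge I(WF;\hat W\hat F)\ge n(R_n+2Q_n)-2\epsilon n(R_n+Q_n)-2 .
\]
It follows that
\begin{equation}
(1-2\epsilon)(R_n+2Q_n)\le\frac1n\sum_{i}\big[I(U_i;B_i)-I(U_i;T_i)\big]+\frac2n .
\label{eq:c1}
\end{equation}

\noindent\underline{\textit{Step (b): Entanglement.}} Let $Y_i=(W,T^n,S^{i-1},Z^{i-1})$ and $e_i=H(FD_i|Y_i)$. Then $e_1\le n(Q_n+E)$, and $e_{n+1}\ge0$ because $Y_{n+1}$ is classical.

Given $(Y_i,S_i)$, the state just after the $i$th use is pure on $FD_iB_i$ and the encoder's memory $A_i$. It is pure again, on $FD_{i+1}A_i$, once we also condition on $Z_i$. The decoder's instrument does not alter the marginal of $A_i$ when its outcome is ignored. Therefore
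\begin{align*}
e_{i+1}&=H(A_i|Y_iS_iZ_i)\le H(A_i|Y_iS_i)\\
&=H(FD_iB_i|Y_iS_i)\\
&=e_i+H(B_i|FD_iY_iS_i)\\
&\le e_i+H(B_i|U_iT_iS_i).
\end{align*}
The third line uses the independence of $S_i$ and $FD_i$ given $Y_i$, and the fourth is strong subadditivity. Summing over $i$,
\begin{equation}
-Q_n\le E+\frac1n\sum_iH(B_i|U_iT_iS_i).
\label{eq:c2}
\end{equation}

\noindent\underline{\textit{Step (c): Single letter.}} The same systems $U_i$ appear in \eqref{eq:c1} and \eqref{eq:c2}. Part 2 of Proposition~\ref{prop:basic} thus gives one $\omega\in\mc P$ with
\[
R_n+2Q_n\le I_\omega+\epsilon',\qquad-Q_n\le E+H(B|UTS).
\]
Here $\epsilon'\to0$ as $\epsilon\to0$ and $n\to\infty$, because $I_\omega\le2\log|B|$. Adding the two inequalities yields $R_n+Q_n\le\Delta_\omega+E+\epsilon'$. The pair $((R_n-\epsilon')_+,(Q_n-\epsilon')_+)$ either is $(0,0)$ or satisfies \eqref{eq:region}. Since $\mc C(E)$ is closed, and is also closed under lowering either rate, it contains every achievable pair. \qed

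\subsection{Outdated States Increase the Quantum Capacity}

In this subsection $T$ is constant, so the encoder knows nothing about the noise until it has acted. Consider first a qubit with $V_s=\sigma_z^s$, where $S\in\{0,1\}$ and $P(S=1)=\delta\in(0,\frac12]$. Without state information this is the dephasing channel. Its quantum capacity is then $1-h(\delta)$, even with free classical communication in both directions \cite{PLOB17}.

\begin{theorem}\label{thm:phase}
For phase flips known strictly causally, the capacity region is the union over $u\in[0,\frac12]$ of the pairs $R,Q\ge0$ with
\begin{subequations}\label{eq:phase}
\begin{align}
R+2Q&\le2-h(u*\delta),\\
R+Q&\le1-h(u*\delta)+h(u)+E .
\end{align}
\end{subequations}
The quantum capacity is $1-h(u_\star)$, where $u_\star$ is the unique solution in $(0,\frac12)$ of $2h(u)=h(u*\delta)$. It is strictly larger than $1-h(\delta)$.
\end{theorem}

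For $\delta=0.1$ the capacity rises from about $0.53$ to about $0.71$. For $\delta=\frac12$ it rises from $0$ to $\frac12$.

\textbf{Proof:} The state $\rho=(1-u)\Phi+u\,\sigma_z\Phi\sigma_z$ turns \eqref{eq:region} into \eqref{eq:phase}. We must show that no other $\rho_{UX}$ does better. For this we use Frenkel's formula \cite{F23}, in the form given in \cite{HT24}: for states $\alpha$ and $\beta$,
\begin{equation}
\frac{D(\alpha\|\beta)}{\log e}=\int_1^\infty\!\Big[\frac{\Tr(\alpha-\gamma\beta)_+}{\gamma}+\frac{\Tr(\beta-\gamma\alpha)_+}{\gamma^2}\Big]d\gamma .
\label{eq:frenkel}
\end{equation}

Put $\bar\rho=\frac12(\rho+\sigma_z\rho\sigma_z)$ and $\Lambda=\rho-\bar\rho$. Conjugation by $\sigma_z$ fixes $\bar\rho$ and changes the sign of $\Lambda$. So for $x\in[0,1]$,
\[
g(x):=H(\bar\rho)-H(\bar\rho+x\Lambda)=D(\bar\rho+x\Lambda\|\bar\rho).
\]
The function $\kappa(a)=\Tr(\Lambda-a\bar\rho)_+$ is convex. It vanishes for $a\ge1$, since $\Lambda\le\bar\rho$, and the symmetry gives $\kappa(-a)=a+\kappa(a)$. Its second derivative is therefore the law of a symmetric random variable $Y$ on $[-1,1]$, and $\kappa(a)=\mathbb E(Y-a)_+$. By scaling and symmetry,
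\[
\Tr(c\Lambda-a\bar\rho)_+=\mathbb E(cY-a)_+\quad\text{for all real }a,c .
\]
Thus the integrand of \eqref{eq:frenkel} for the pair $(\bar\rho+x\Lambda,\bar\rho)$ is that of a classical pair with likelihood ratio $1+xY$. Consequently
\[
g(x)=\mathbb E\big[(1+xY)\log(1+xY)\big]=1-\mathbb E\,h\Big(\frac{1-x|Y|}2\Big).
\]

Let $v=(1-|Y|)/2$, and define $u\in[0,\frac12]$ by $h(u)=\mathbb E\,h(v)$. Mrs.\ Gerber's lemma \cite{WZ73} states that $a\mapsto h(h^{-1}(a)*\delta)$ is convex. It gives
\begin{align*}
I(S;UB)&=g(1)-g(1-2\delta)=\mathbb E\,h(v*\delta)-h(u)\\
&\ge h(u*\delta)-h(u).
\end{align*}
Hence $\Delta_\omega\le1-h(u*\delta)+h(u)$. The state $\bar\rho$ is classical on $X$ and has the same marginal on $U$ as $\rho$. So
\[
H(B|US)=H(X|U)_\rho=H(X|U)_{\bar\rho}-g(1)\ge h(u)-1 .
\]
By Proposition~\ref{prop:basic}, $I_\omega\le2-h(u*\delta)$. This proves \eqref{eq:phase}.

As $u$ goes from $0$ to $\frac12$, the bound $1-\frac12h(u*\delta)$ on $Q$ is nonincreasing, from $1-\frac12h(\delta)$ to $\frac12$. The bound $1-h(u*\delta)+h(u)$ increases strictly from $1-h(\delta)$ to $1$. They cross once, at $u_\star>0$, and their common value there is $1-h(u_\star)$. \qed

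\begin{remark}
The optimal $\rho$ is mixed. The encoder adds phase noise of its own, with parameter $u$, and keeps the purification. The channel's flips then raise the entropy by only $h(u*\delta)-h(u)$, and the remaining $h(u)$ is recovered as ebits in Step (c) of the coding scheme.
\end{remark}

Our second example is flagged Pauli noise. With probability $1-p$ the qubit passes unchanged. With probability $p$, one of the four Pauli operators is applied uniformly at random. A flag in $B$ tells the decoder which of the two cases occurred, but not which operator was applied. Without state information, this is equivalent to the erasure channel.

\begin{theorem}\label{thm:flag}
For flagged Pauli noise known strictly causally, the quantum capacity is $(1-p)/(1+p)$, with or without feedback.
\end{theorem}

\textbf{Proof:} Let $q=1-p$ and $a=H(X|U)$. Then $I_\omega=qI(U;X)\le q(1-a)$ and $\Delta_\omega=I_\omega+a\le q+pa$. Multiply $2Q\le q(1-a)$ by $p$, multiply $Q\le q+pa$ by $q$, and add. The result is $(1+p)Q\le q$.

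For achievability, take $\rho=\Phi$, so that $H(U)=1$ and $H(U|B)=2p-1$. Lemma~\ref{lem:block} applies with $\ell=p$ and any $k<q$. Each of the $np$ ebits costs one further channel use: the encoder sends half of $\Phi$ and, once it learns the Pauli operator, undoes its effect by acting on the other half. No feedback is used. \qed

\begin{remark}
Theorem~\ref{thm:flag} recovers the erasure bound of \cite{LLS09} and gives it an operational meaning. Any improvement of that bound must use the fact that the sender does not learn the noise.
\end{remark}

\subsection{Known Defects Cost More Than the Defective Cells}

Now let $S$ be constant and let $B$ be a qubit memory cell. With probability $q=1-p$ we have $T=0$, and the cell is perfect. With probability $p$ we have $T=1$, and the cell is stuck at $\ket0$; that is, $X_1$ is one-dimensional. The encoder knows the defects in advance. Since $\Delta_\omega\le H(B|T)\le q$, the classical capacity at $E=0$ is the value $q$ of \cite{KT74}. The next theorem shows that the quantum capacity behaves differently at both ends.

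\begin{theorem}\label{thm:stuck}
Let $Q(p)$ be the quantum capacity of this memory.
\begin{itemize}
\item[1.] As $p\to0$, with or without feedback,
\begin{equation}
Q(p)=1-\frac p2\log\frac1p+O\Big(p\log\log\frac1p\Big).
\end{equation}
\item[2.] With feedback, for every $p\in(0,1)$,
\begin{equation}
\frac q2\le Q(p)\le\frac q2\Big(1+\log\frac{1+\sqrt q}{p}\Big).
\label{eq:large}
\end{equation}
The upper bound holds at every entanglement rate. In particular, $Q(p)/q\to\frac12$ as $p\to1$.
\end{itemize}
\end{theorem}

\textbf{Proof:} For $\omega\in\mc P$, let $\rho$ be the state of $BU$ given $T=0$, and let $\sigma=\proj0\otimes\sigma_U$ be its state given $T=1$. Then $H(B|UT)=qH(B|U)_\rho$.

\textit{1) Few defects.} Take $\rho=\Phi$ and $\sigma=\proj{00}$. Then $H(U|T)=q$ and $H(B)=1-O(p^2)$. The two nonzero eigenvalues of $q\rho+p\sigma$ have product $pq/2$, so $H(UB)=\frac p2\log\frac1p+O(p)$. Lemma~\ref{lem:block} with $\ell=0$ achieves every rate below
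\[
\min\{q,\,H(B)-H(UB)\}=1-\frac p2\log\frac1p-O(p),
\]
and it uses neither feedback nor prior entanglement.

For the converse, let $(0,Q)$ satisfy \eqref{eq:region} with $E=0$. Put $\eta=2p\log\frac1p$. We may assume $Q\ge1-\eta/2$, since otherwise there is nothing to prove. From $2Q\le I_\omega=\Delta_\omega-qH(B|U)_\rho$ and $\Delta_\omega\le1$, we get $H(B|U)_\rho\le-1+\eta$ for small $p$.

By \cite{KRS09}, the largest overlap with $\Phi$ that a channel on $U$ can produce from $\rho$ is $\frac122^{-H_{\min}(B|U)_\rho}$. As $H_{\min}\le H$, this is at least $2^{-\eta}\ge1-\eta$. Apply the optimal channel and measure $\{\Phi,\mathbf1-\Phi\}$. Let $N=1$ denote the second outcome. A product state has overlap at most $\frac12$ with $\Phi$, so
\[
\Pr(N=1|T=1)\ge\tfrac12,\qquad\Pr(N=1)\le\eta+p .
\]
By data processing,
\[
I(T;UB)\ge p\,D(P_{N|T=1}\|P_N)\ge\frac p2\log\frac1{\eta+p}-p .
\]
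Since $Q\le1-I(T;UB)$, part 1 follows.

\textit{2) Many defects.} Take $\rho=\frac12(\proj{00}+\proj{11})$ and $\sigma=\proj{00}$. Then $I_\omega=\Delta_\omega=q$, which gives the lower bound in \eqref{eq:large}.

For the upper bound, let $\omega\in\mc P$ be arbitrary and put $\mu=p\sigma+q\rho$. Inserting $I(T;UB)=pD(\sigma\|\mu)+qD(\rho\|\mu)$ in Proposition~\ref{prop:basic} gives
\begin{equation}
I_\omega=H(B)-pD(\sigma\|\mu)+q\big[\Tr\rho\log\mu+H(\rho_U)\big].
\label{eq:Istuck}
\end{equation}
Let $\rho_0$ and $\rho_1$ be the diagonal blocks of $\rho$ in the basis $\ket0,\ket1$ of $B$, and put $a=\Tr\rho_1$. Measuring $B$ in this basis shows that
\[
H(B)\le h(qa),\qquad D(\sigma\|\mu)\ge-\log(1-qa).
\]
Since $\rho_U=\rho_0+\rho_1$, we also have
\[
H(\rho_U)\le-\Tr\rho_0\log\rho_0-\Tr\rho_1\log\rho_1 .
\]
Put $r=\sqrt q$. Conjugating $\rho\ge0$ by $\mathrm{diag}(r^{-1/2},-r^{1/2})$ on $B$ shows that $\rho\le(1+1/r)\rho_0\oplus(1+r)\rho_1$. Therefore
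\[
\mu\le\alpha\oplus q(1+r)\rho_1,\qquad\alpha=p\sigma_U+q(1+1/r)\rho_0 ,
\]
and $\Tr\alpha\le1+r$. The logarithm is operator monotone, and $\Tr\rho_0(\log\alpha-\log\rho_0)\le(1-a)\log\frac{\Tr\alpha}{1-a}$. So the bracket in \eqref{eq:Istuck} is at most
\[
a\log q-(1-a)\log(1-a)+\log(1+r).
\]
Collecting the terms,
\begin{align*}
I_\omega&\le qh(a)-q(1-a)\log(1-qa)+q\log(1+r)\\
&\le q\Big(1+\log\frac{1+\sqrt q}p\Big).
\end{align*}
The inequality $2Q\le I_\omega$ does not involve $E$, and \eqref{eq:large} follows. \qed

\begin{thebibliography}{99}

\bibitem{GP80}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, pp.~19--31, 1980.

\bibitem{KT74}
A.~V. Kuznetsov and B.~S. Tsybakov, ``Coding in a memory with defective cells,'' \emph{Probl. Peredachi Inf.}, vol.~10, no.~2, pp.~52--60, 1974.

\bibitem{MW06}
N.~Merhav and T.~Weissman, ``Coding for the feedback Gel'fand--Pinsker channel and the feedforward Wyner--Ziv source,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.

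\bibitem{D09}
F.~Dupuis, ``The capacity of quantum channels with side information at the transmitter,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{D10}
F.~Dupuis, ``The decoupling approach to quantum information theory,'' Ph.D. dissertation, Universit\'e de Montr\'eal, arXiv:1004.1641.

\bibitem{PDB21}
U.~Pereg, C.~Deppe, and H.~Boche, ``Quantum channel state masking,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~4, 2021.

\bibitem{S04}
P.~W. Shor, ``The classical capacity achievable by a quantum channel assisted by limited entanglement,'' \emph{Quantum Inf. Comput.}, vol.~4, 2004.

\bibitem{HW10}
M.-H. Hsieh and M.~M. Wilde, ``Entanglement-assisted communication of classical and quantum information,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{P22}
U.~Pereg, ``Communication over quantum channels with parameter estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, 2022.

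\bibitem{BDS97}
C.~H. Bennett, D.~P. DiVincenzo, and J.~A. Smolin, ``Capacities of quantum erasure channels,'' \emph{Phys. Rev. Lett.}, vol.~78, p.~3217, 1997.

\bibitem{LLS09}
D.~Leung, J.~Lim, and P.~Shor, ``Capacity of quantum erasure channel assisted by backwards classical communication,'' \emph{Phys. Rev. Lett.}, vol.~103, 240505, 2009.

\bibitem{BDSS06}
C.~H. Bennett, I.~Devetak, P.~W. Shor, and J.~A. Smolin, ``Inequalities and separations among assisted capacities of quantum channels,'' \emph{Phys. Rev. Lett.}, vol.~96, 150502, 2006.

\bibitem{DQSW19}
D.~Ding, Y.~Quek, P.~W. Shor, and M.~M. Wilde, ``Entropy bound for the classical capacity of a quantum channel assisted by classical feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.

\bibitem{W26}
M.~M. Wilde, ``Entanglement-of-formation potentials for feedback-assisted classical communication and randomness distillation,'' arXiv:2610.04831, 2026.

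\bibitem{YJ26}
Y.~Yao and S.~A. Jafar, ``Non-signaling assisted capacity of a classical channel with causal CSIT,'' arXiv:2602.11568, 2026.

\bibitem{DBWR14}
F.~Dupuis, M.~Berta, J.~Wullschleger, and R.~Renner, ``One-shot decoupling,'' \emph{Commun. Math. Phys.}, vol.~328, pp.~251--284, 2014.

\bibitem{TCR09}
M.~Tomamichel, R.~Colbeck, and R.~Renner, ``A fully quantum asymptotic equipartition property,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~12, 2009.

\bibitem{DW05}
I.~Devetak and A.~Winter, ``Distillation of secret key and entanglement from quantum states,'' \emph{Proc. R. Soc. A}, vol.~461, pp.~207--235, 2005.

\bibitem{W16}
A.~Winter, ``Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints,'' \emph{Commun. Math. Phys.}, vol.~347, pp.~291--313, 2016.

\bibitem{PLOB17}
S.~Pirandola, R.~Laurenza, C.~Ottaviani, and L.~Banchi, ``Fundamental limits of repeaterless quantum communications,'' \emph{Nat. Commun.}, vol.~8, 15043, 2017.

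\bibitem{F23}
P.~E. Frenkel, ``Integral formula for quantum relative entropy implies data processing inequality,'' \emph{Quantum}, vol.~7, 1102, 2023.

\bibitem{HT24}
C.~Hirche and M.~Tomamichel, ``Quantum R\'enyi and $f$-divergences from integral representations,'' \emph{Commun. Math. Phys.}, vol.~405, 2024.

\bibitem{WZ73}
A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, 1973.

\bibitem{KRS09}
R.~K\"onig, R.~Renner, and C.~Schaffner, ``The operational meaning of min- and max-entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\end{thebibliography}
\end{document}
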